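\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\calE}{\mathcal{E}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\mfK}{\mathfrak{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Weighted paths, graph groupoids and their $C^{*}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paterson proved, without assuming row finiteness, that the $C^{*}$-algebra of a
countable directed graph is the $C^{*}$-algebra of its path groupoid, and that
this groupoid is amenable. We give a short, self-contained proof. We number the
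edges and measure a path by its {\em weight}, the sum of the numbers of its
edges. We then cut paths at weight $t$ and average over $t$. On Hilbert space,
this average shows that the regular representation of the groupoid is faithful
on the graph algebra. On the groupoid, it is a continuous approximate invariant
mean. No uniqueness theorem, AF approximation or measure theory is used, and
sinks are allowed. The argument also gives the simplicity theorem of Paterson's
paper.
\end{abstract}

\maketitle

\section{Introduction}

The $C^{*}$-algebra $C^{*}(\calE)$ of a countable directed graph $\calE$ is
defined by generators and relations, but it is often studied through a groupoid
of paths. Kumjian, Pask, Raeburn and Renault (\cite{KPRR}) introduced this
groupoid for locally finite graphs. Paterson (\cite{P}) found the right {\em
path groupoid} $G$ when vertices may emit infinitely many edges. His main
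theorem (\cite[Theorem 2 and Corollary 1]{P}) says that, in the absence of
sinks, the representations of $\calE$, a natural class of representations of its
inverse semigroup $T$, and the representations of $G$ correspond to one another,
so that
\[ C^{*}(\calE)\cong C_{0}^{*}(T)\cong C^{*}(G). \]
The proof rests on the representation theory of the universal groupoid of an
inverse semigroup, and on extending representations to Borel functions. Paterson
also showed that $G$ is amenable, using two-sided paths, inductive limits of
AF-groupoids and a semi-direct product. It follows that
$C^{*}(G)=C^{*}_{red}(G)$.

Other proofs have been given since. Brownlowe, Carlsen and Whittaker
(\cite[Proposition 2.2]{BCW}) deduce the isomorphism from the gauge-invariant
uniqueness theorem for arbitrary graphs (\cite[Theorem 2.1]{BHRS}), which then
carries the difficulty. Alternatively, as noted in \cite{dCD}, one can identify
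the Leavitt path algebra with the Steinberg algebra of $G$ and then complete.
The first step uses the graded uniqueness theorem (\cite{CS,Rigby}), and the
second a comparison of completions (\cite{CZ}). On both routes, amenability is a
separate matter. It follows from more general results of Renault
(\cite{Cuntzlike}), Yeend (\cite[Proposition 6.2]{Yeend}), and Renault and
Williams (\cite{RW}). In \cite{Cuntzlike} and \cite{RW}, one treats the kernel of
a cocycle, applies a permanence theorem, and then appeals to the equivalence of
measurewise or Borel amenability with topological amenability.

In the present paper, one elementary construction replaces all of this.
Cutting paths at a fixed {\em length} works badly at a vertex $v$ that emits
infinitely many edges $e_{1},e_{2},\ldots$. Paths beginning with $e_{i}$ converge
to $v$, so the cut is discontinuous; on the algebraic side, there is no
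Cuntz-Krieger relation at $v$. So we give the $i$th edge of the graph the {\em
weight} $i$, and cut at a fixed weight $t$. Such a cut involves only finitely
many edges. It is continuous, and prefixing a path merely shifts $t$. An average
over $0\leq t<n$ is therefore almost invariant.

After fixing definitions in \S2, we use this average in \S3 to prove that
$C^{*}(\calE)\to C^{*}_{red}(G)$ is isometric. This gives Paterson's theorem and
the equality $C^{*}(G)=C^{*}_{red}(G)$ together (Theorem~\ref{th:main}). In \S4
the same average shows that $G$ is amenable. In \S5 we recover the simplicity
theorem \cite[Theorem 4]{P}, which is one implication of a theorem of
Szyma\'nski (\cite{Szy}). Apart from definitions, we assume only the
Stone-Weierstrass theorem and the elements of $C^{*}$-algebra theory.

The averaging is an old idea. Averaging along rays is the standard proof that a
free group of finite rank acts amenably on its boundary (\cite[\S5.1]{BO}). The
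closest precedent for \S3 is the work of Exel (\cite{Exel1}, \cite[\S3]{Exel2}).
He averages partitions of unity indexed by words of bounded length to prove an
approximation property for Fell bundles over free groups of finite rank, and
reaches infinite rank by an inductive limit. Our isometries have the shape of
Popescu's Poisson kernels (\cite{Pop}; see \cite{SZ} for graphs). The weights
recall the desingularization of Drinen and Tomforde (\cite{DT}), which replaces
the $i$th edge leaving an infinite emitter by a path of length $i$. What appears
to be new is the use of weights inside the average, which handles every graph
directly, with no reduction to a finite or row finite case.

\section{Preliminaries}

The material of this section is standard. We include the verifications so that
nothing below depends on results of \cite{P}.

The graph $\calE$ has countable vertex and edge sets $V$ and $E$, and source and
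range maps $s$ and $r$. In a path $e_{1}e_{2}\ldots$ we have
$r(e_{i})=s(e_{i+1})$. Let $Y$ be the set of finite paths, including the
vertices, and let $l(\al)$ be the length of $\al\in Y$. Two finite paths are {\em
comparable} if one is an initial segment of the other. A vertex is {\em regular}
if it emits a finite, non-zero number of edges, and {\em singular} otherwise. We
write $\N=\{0,1,2,\ldots\}$.

\begin{definition}
A {\em representation} of $\calE$ consists of mutually orthogonal projections
$P_{v}$ $(v\in V)$ and partial isometries $S_{e}$ $(e\in E)$ with mutually
orthogonal ranges, such that $S_{e}^{*}S_{e}=P_{r(e)}$,
$S_{e}S_{e}^{*}\leq P_{s(e)}$, and
\begin{equation}\label{eq:CK}
P_{v}=\sum_{s(e)=v}S_{e}S_{e}^{*}\qquad\text{for every regular $v$.}
\end{equation}
The universal $C^{*}$-algebra for these relations is $C^{*}(\calE)$.
\end{definition}

Put $S_{v}=P_{v}$ and $S_{e_{1}\ldots e_{k}}=S_{e_{1}}\cdots S_{e_{k}}$. Then
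$S_{\al}S_{\nu}$ is $S_{\al\nu}$ if $r(\al)=s(\nu)$, and is $0$ otherwise.
Cancelling one edge at a time gives
\begin{equation}\label{eq:mult}
S_{\al}^{*}S_{\mu}=
\begin{cases}
S_{\nu}&\text{if }\mu=\al\nu,\\
S_{\nu}^{*}&\text{if }\al=\mu\nu,\\
0&\text{if $\al,\mu$ are not comparable.}
\end{cases}
\end{equation}
So the elements $S_{\al}S_{\bt}^{*}$ span a dense $^{*}$-subalgebra of
$C^{*}(\calE)$.

The {\em graph inverse semigroup} $T$ consists of a zero $z$ and the pairs
$(\al,\bt)$ of finite paths with $r(\al)=r(\bt)$. These multiply as the partial
bijections $\bt\mu\mapsto\al\mu$ of $Y$, with $z$ the empty map. Thus
$(\al,\bt)^{*}=(\bt,\al)$, and the non-zero products are
\[ (\al,\bt)(\bt\mu,\ga)=(\al\mu,\ga),\qquad (\al,\bt\mu)(\bt,\ga)=(\al,\ga\mu). \]
The algebra $C_{0}^{*}(T)$ is universal for the $^{*}$-representations $\rho$ of
$T$ such that
\begin{equation}\label{eq:rho}
\rho(z)=0,\qquad \rho(v,v)=\sum_{s(e)=v}\rho(e,e)\quad\text{for every regular $v$.}
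\end{equation}
By (\ref{eq:mult}), a representation of $\calE$ gives such a $\rho$, with
$\rho(\al,\bt)=S_{\al}S_{\bt}^{*}$. Conversely, given $\rho$, put
$P_{v}=\rho(v,v)$ and $S_{e}=\rho(e,r(e))$. Then (\ref{eq:CK}) follows from
(\ref{eq:rho}), while the other relations, and the formula
$\rho(\al,\bt)=S_{\al}S_{\bt}^{*}$, are images of identities in $T$. Hence the
two classes of representations correspond, and $C^{*}(\calE)\cong C_{0}^{*}(T)$.

Let $X$ consist of the infinite paths and the finite paths that end at a singular
vertex. For $\al\in Y$, let $D_{\al}$ be the set of $x\in X$ beginning with
$\al$. It is not empty, since $\al$ can be extended either forever or until it
meets a singular vertex. Identify a path with its set of finite initial segments.
Then $X\cup\{\emptyset\}$ consists of the chains in $Y$ that are closed under
taking initial segments, and that contain some $\al e$ whenever they contain a
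path $\al$ with $r(\al)$ regular. This is a closed subset of $\{0,1\}^{Y}$. So $X$
is locally compact Hausdorff, each $D_{\al}$ is compact open, and $y\mapsto\al y$
is a homeomorphism of $D_{r(\al)}$ onto $D_{\al}$.

The {\em path groupoid} $G$ is the union of the sets
\[ A(\al,\bt)=\{(\al y,\,l(\al)-l(\bt),\,\bt y): y\in D_{r(\al)}\}
\qquad (r(\al)=r(\bt)), \]
with $(x,k,x')(x',k',x'')=(x,k+k',x'')$ and $(x,k,x')^{-1}=(x',-k,x)$. Its unit
space is $X$. If $A(\al,\bt)$ meets $A(\al',\bt')$ and $l(\al)\leq l(\al')$, then
comparing coordinates gives $(\al',\bt')=(\al\mu,\bt\mu)$ for some $\mu$. So $G$
is the disjoint union of those $A(\al,\bt)$ for which $\al,\bt$ have no common
last edge. Topologize each of these as a copy of $D_{r(\al)}$, and $G$ as their
disjoint union. Every $A(\al,\bt)$ is then compact open, and the range and source
maps carry it homeomorphically onto $D_{\al}$ and $D_{\bt}$. Inversion and
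multiplication are continuous, since they preserve the parameter $y$ on
$A(\al,\bt)$ and on the composable pairs in $A(\al,\bt)\times A(\bt,\ga)$. Thus
$G$ is a Hausdorff r-discrete (\'etale) groupoid.

(In \cite{P}, $G$ arises as the reduction to $X$ of the universal groupoid of
$T$, that is, as the groupoid of germs of $T$ at the points of $X$. Two pairs
have the same germ at $x$ exactly when they have a common extension $(\al,\bt)$
with $x\in D_{\al}$, and so exactly when they give the same triple with first
entry $x$. In both descriptions $A(\al,\bt)$ is an open copy of $D_{\al}$. So the
two groupoids agree.)

As in \cite{P}, we treat representations of $G$ in integrated form, as
$^{*}$-representations of the convolution algebra $C_{c}(G)$ that are continuous
for the $I$-norm. Here $\|f\|_{I}$ is the supremum of the sums of $|f|$ over the
range fibres and the source fibres. These representations define $C^{*}(G)$.
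Among them is the {\em regular representation} $\la$ on $\ell^{2}(G)$, given by
$\la(f)\de_{h}=\sum_{g}f(g)\de_{gh}$, and $C^{*}_{red}(G)=\la(C^{*}(G))$.

\begin{proposition}\label{prop:onto}
There is a $^{*}$-homomorphism $\Phi$ of $C^{*}(\calE)$ onto $C^{*}(G)$ such that
$\Phi(S_{\al}S_{\bt}^{*})=\chi_{A(\al,\bt)}$.
\end{proposition}
\begin{proof}
The sets $A(\al,\bt)$ multiply and invert as the pairs $(\al,\bt)$ do, with
$\emptyset$ in place of $z$. If $v$ is regular, then $A(v,v)$ is the disjoint
union of the $A(e,e)$ with $s(e)=v$. So $(\al,\bt)\mapsto\chi_{A(\al,\bt)}$ is a
representation of $T$ satisfying (\ref{eq:rho}), and $\Phi$ exists.

Each $f\in C_{c}(G)$ is a finite sum of continuous functions supported on sets
$A(\al,\bt)$. On such a set the $I$-norm is the supremum norm, and the functions
$\chi_{A(\al\mu,\bt\mu)}$ span, under pointwise operations, a unital self-adjoint
algebra that separates points. By the Stone-Weierstrass theorem, $\Phi$ has dense
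range, and so it is onto.
\end{proof}

\section{The graph algebra is the groupoid algebra}

Fix an injection $w:E\to\{1,2,\ldots\}$. The {\em weight} $w(\al)$ of a finite
path is the sum of the weights of its edges; a vertex has weight $0$. For each
$t$, {\em only finitely many paths of positive length have weight at most $t$.}

Let $C^{*}(\calE)$ act faithfully and non-degenerately on a Hilbert space $\mfH$,
so that $\sum_{v}P_{v}=1$ strongly. For $v\in V$, $\mu\in Y$ and $j\in\N$, put
\[ Q_{v,j}=P_{v}-\sum_{s(e)=v,\ w(e)\leq j}S_{e}S_{e}^{*},
\qquad U_{\mu,j}=S_{\mu}Q_{r(\mu),j}. \]
The sum is finite, and $Q_{v,j}$ is a subprojection of $P_{v}$. One should think
of $U_{\mu,j}U_{\mu,j}^{*}$ as the set of paths that yield $\mu$ when cut at
weight $w(\mu)+j$.

\begin{proposition}\label{prop:cut}
{\rm (i)} For each $t\in\N$, we have
$\sum_{w(\mu)+j=t}U_{\mu,j}U_{\mu,j}^{*}=1$ strongly.

{\rm (ii)} Let $w(\mu)+j\geq w(\al)$. Then $S_{\al}^{*}U_{\mu,j}=U_{\nu,j}$ if
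$\mu=\al\nu$, and $S_{\al}^{*}U_{\mu,j}=0$ if $\mu$ does not begin with $\al$.
\end{proposition}
\begin{proof}
(i) The sum is
\[ \sum_{w(\mu)\leq t}\Big(S_{\mu}S_{\mu}^{*}
-\sum_{e:\ w(\mu e)\leq t}S_{\mu e}S_{\mu e}^{*}\Big). \]
Each of the finitely many paths of positive length and weight at most $t$ occurs
once with each sign. What remains is $\sum_{v}P_{v}=1$.

(ii) This follows from (\ref{eq:mult}) unless $\al=\mu e\nu$ for some edge $e$.
In that case $w(e)\leq w(\al)-w(\mu)\leq j$, and so
$S_{\al}^{*}U_{\mu,j}=S_{\nu}^{*}S_{e}^{*}Q_{r(\mu),j}=0$.
\end{proof}

We now average over $t$.

\begin{proposition}\label{prop:faithful}
Let $\pi$ be a representation of $C^{*}(\calE)$ on a Hilbert space $\mfK$.
Suppose that, whenever $Q_{v,j}\neq0$ and $n\geq1$, the range of $\pi(Q_{v,j})$
contains a unit vector $\eta$ for which the vectors
\[ \pi(S_{\mu})\eta\qquad (r(\mu)=v,\ w(\mu)<n) \]
are mutually orthogonal. Then $\pi$ is isometric.
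\end{proposition}
\begin{proof}
Fix $n$, and choose such vectors $\eta_{v,j}$. We ignore the pairs $(\mu,j)$ with
$Q_{r(\mu),j}=0$, since for them $U_{\mu,j}=0$. By hypothesis, the vectors
\[ \ep_{\mu,j}=\pi(U_{\mu,j})\eta_{r(\mu),j}\otimes\de_{r(\mu),j}
\qquad (w(\mu)+j<n) \]
are orthonormal in $\mfK'=\mfK\otimes\ell^{2}(V\times\N)$. For $0\leq t<n$,
define $W_{t}:\mfH\to\mfK'\otimes\mfH$ by
\[ W_{t}\xi=\sum_{w(\mu)+j=t}\ep_{\mu,j}\otimes U_{\mu,j}^{*}\xi. \]
By Proposition~\ref{prop:cut}(i), each $W_{t}$ is an isometry. Their ranges are
mutually orthogonal, so $J_{n}=n^{-1/2}\sum_{t<n}W_{t}$ is an isometry too.

Write $\pi'=\pi\otimes1\otimes1$. If $t\geq0$ and $t+w(\al)<n$, then
Proposition~\ref{prop:cut}(ii) gives
\[ \pi'(S_{\al}^{*})W_{t+w(\al)}\xi
=\sum_{\substack{w(\nu)+j=t\\ s(\nu)=r(\al)}}
\ep_{\nu,j}\otimes U_{\nu,j}^{*}S_{\al}^{*}\xi
=W_{t}S_{\al}^{*}\xi, \]
the last step because $S_{\al}S_{\nu}=0$ when $s(\nu)\neq r(\al)$. So in
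$\sum_{t<n}\pi'(S_{\al}^{*})W_{t}-\sum_{t<n}W_{t}S_{\al}^{*}$, at most $2w(\al)$
terms fail to cancel, and
\[ \|\pi'(S_{\al}^{*})J_{n}-J_{n}S_{\al}^{*}\|\leq 2w(\al)/\sqrt{n}. \]
Since $J_{n}^{*}J_{n}=1$, it follows that, in norm as $n\to\infty$,
\[ J_{n}^{*}\pi'(S_{\al}S_{\bt}^{*})J_{n}
=\big(\pi'(S_{\al}^{*})J_{n}\big)^{*}\big(\pi'(S_{\bt}^{*})J_{n}\big)
\longrightarrow S_{\al}S_{\bt}^{*}. \]
Hence $\|a\|=\lim_{n}\|J_{n}^{*}\pi'(a)J_{n}\|\leq\|\pi(a)\|$ for every $a$ in
the dense span of the $S_{\al}S_{\bt}^{*}$.
\end{proof}

\begin{theorem}\label{th:main}
For every countable directed graph $\calE$, the canonical maps are isomorphisms
\[ C_{0}^{*}(T)\cong C^{*}(\calE)\cong C^{*}(G)\cong C^{*}_{red}(G). \]
\end{theorem}
\begin{proof}
The first isomorphism was obtained in \S2. Both $\Phi$ and
$\la:C^{*}(G)\to C^{*}_{red}(G)$ are onto, so it is enough to show that
$\pi=\la\circ\Phi$ is injective.

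Let $Q_{v,j}\neq0$. There is a $y\in D_{v}$ that does not begin with an edge of
weight at most $j$. Indeed, if $v$ is singular, take $y=v$. If $v$ is regular,
then by (\ref{eq:CK}) it emits an edge $e$ with $w(e)>j$, and any $y\in D_{e}$
will do. The vector $\eta=\de_{(y,0,y)}$ is fixed by $\pi(Q_{v,j})$, and the
vectors
\[ \pi(S_{\mu})\eta=\de_{(\mu y,\,l(\mu),\,y)}\qquad(r(\mu)=v) \]
are distinct members of the standard basis of $\ell^{2}(G)$. Now apply
Proposition~\ref{prop:faithful}.
\end{proof}

The non-degenerate representations of $\calE$, of $T$ subject to (\ref{eq:rho}),
and of $G$ are those of the corresponding universal algebras. So the theorem also
has the following form, which is \cite[Theorem 2]{P}.

\begin{corollary}
The formula $S_{\al}S_{\bt}^{*}=\rho(\al,\bt)=\Pi(\chi_{A(\al,\bt)})$ puts the
non-degenerate representations $\{P_{v},S_{e}\}$ of $\calE$, $\rho$ of $T$
subject to {\rm(\ref{eq:rho})}, and $\Pi$ of $G$ in bijection with one another.
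\end{corollary}

\section{The path groupoid is amenable}

Let $G^{x}$ be the set of elements of $G$ with first entry $x$. The groupoid $G$
is {\em amenable} (\cite[\S2.2]{AR}) if there are probability measures
$m_{n}^{x}$ on the sets $G^{x}$ such that $x\mapsto\int f\,dm_{n}^{x}$ is
continuous for every $f\in C_{c}(G)$, and
$\|g\,m_{n}^{x'}-m_{n}^{x}\|_{1}\to0$ uniformly for $g=(x,k,x')$ in compact
subsets of $G$.

\begin{theorem}\label{th:amen}
The path groupoid of every countable directed graph is amenable.
\end{theorem}
\begin{proof}
For $x\in X$ and $t\in\N$, write $x=\mu x'$, where $\mu$ is the longest initial
segment of $x$ of weight at most $t$, and put
\[ c_{t}(x)=(x,l(\mu),x')\in G^{x}. \]
The path $\mu$ is a locally constant function of $x$. For it depends only on
$s(x)$ and on which of the finitely many sets $D_{\nu}$ with $0<w(\nu)\leq t$
contain $x$. Where $\mu$ is constant, $c_{t}$ inverts the range map of
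$A(\mu,r(\mu))$. So $c_{t}$ is continuous, and the probability measures
\[ m_{n}^{x}=\frac1n\sum_{t<n}\de_{c_{t}(x)} \]
depend continuously on $x$.

Let $g=(\al y,l(\al)-l(\bt),\bt y)$. Cutting $\al y$ at weight $t+w(\al)$, or
$\bt y$ at weight $t+w(\bt)$, amounts to cutting $y$ at weight $t$. Therefore
\[ g\,c_{t+w(\bt)}(\bt y)=c_{t+w(\al)}(\al y)\qquad(t\in\N), \]
and so
\[ \|g\,m_{n}^{\bt y}-m_{n}^{\al y}\|_{1}\leq\frac{2\max\{w(\al),w(\bt)\}}{n}. \]
This bound is uniform on $A(\al,\bt)$, and finitely many such sets cover any
compact subset of $G$.
\end{proof}

The definition of amenability cited in \cite{P} is the earlier one of
\cite[p.92]{rg}, and it too can be read off. Let $K_{n}$ be compact open sets
increasing to $X$, and put
$f_{n}=(n^{-1}\sum_{t<n}\chi_{c_{t}(K_{n})})^{1/2}\in C_{c}(G)$. Then
$\sum_{h\in G^{x}}f_{n}(h)^{2}\leq1$ for all $x$. Since
$\sqrt{ab}\geq\min\{a,b\}$, the estimate above shows that
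$\sum_{h}f_{n}(gh)f_{n}(h)\to1$ uniformly for $g$ in compact sets. These are the
two conditions required there.

\section{The simplicity theorem}

Proposition~\ref{prop:faithful} also gives \cite[Theorem 4]{P}, without the ideal
theory of groupoid $C^{*}$-algebras. The two combinatorial steps in the proof are
standard, and the use of an aperiodic path goes back to Cuntz (\cite{Cuntz}).

A {\em loop} at $v$ is a path of positive length from $v$ to $v$ that does not
visit $v$ in between. The graph satisfies {\em condition (K)} if no vertex has
exactly one loop.

\begin{theorem}
Suppose that $\calE$ has no sinks, and that:
\begin{itemize}
\item[(a)] $\calE$ satisfies condition (K);
\item[(b)] from each vertex, one can reach some vertex of each infinite path;
\item[(c)] from each vertex, one can reach each vertex that emits infinitely many
edges.
\end{itemize}
Then $C^{*}(\calE)$ is simple.
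\end{theorem}
\begin{proof}
We show that every non-zero representation $\pi$ of $C^{*}(\calE)$ satisfies the
hypothesis of Proposition~\ref{prop:faithful}.

Let $N=\{v:\pi(P_{v})=0\}$, so that $N\neq V$. A path that starts in $N$ stays in
$N$, because $P_{r(\al)}=S_{\al}^{*}P_{s(\al)}S_{\al}$. Suppose that
$N\neq\emptyset$. By (c), every vertex outside $N$ is regular, and so by
(\ref{eq:CK}) it emits an edge that ends outside $N$. This produces an infinite
path avoiding $N$, contrary to (b). So $N=\emptyset$, and $\pi(S_{\ga})\neq0$ for
all $\ga\in Y$.

Now let $Q_{v,j}\neq0$ and $n\geq1$. Since $v$ is not a sink, it emits an edge
$e$ with $w(e)>j$. Some infinite path $y$ beginning with $e$ is not eventually
periodic. To see this, extend $e$ to any infinite path. If no vertex is repeated,
we are done. Otherwise, stop at the first repetition, choose by (a) distinct
loops $\sigma,\tau$ at that vertex, and continue with
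$\sigma\tau\sigma^{2}\tau\sigma^{3}\tau\ldots$.

The finitely many paths $\mu y$ with $r(\mu)=v$ and $w(\mu)<n$ are then distinct.
So for a sufficiently long initial segment $\ga$ of $y$, no two of the paths
$\mu\ga$ are comparable, and $Q_{v,j}S_{\ga}=S_{\ga}$. By (\ref{eq:mult}), any
unit vector $\eta$ in the range of $\pi(S_{\ga})$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} C. Anantharaman-Delaroche and J. Renault, {\em Amenable groupoids},
Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{BHRS} T. Bates, J. H. Hong, I. Raeburn and W. Szyma\'nski, {\em The
ideal structure of the $C^{*}$-algebras of infinite graphs}, Illinois J. Math.
46 (2002), 1159--1176.

\bibitem{BO} N. P. Brown and N. Ozawa, {\em $C^{*}$-algebras and
finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{BCW} N. Brownlowe, T. M. Carlsen and M. F. Whittaker, {\em Graph
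algebras and orbit equivalence}, Ergodic Theory Dynam. Systems 37 (2017),
389--417.

\bibitem{dCD} G. G. de Castro and F. D'Andrea, {\em On two groupoid models of
quantum complex projective spaces}, arXiv:2611.35697.

\bibitem{CS} L. O. Clark and A. Sims, {\em Equivalent groupoids have Morita
equivalent Steinberg algebras}, J. Pure Appl. Algebra 219 (2015), 2062--2075.

\bibitem{CZ} L. O. Clark and J. Zimmerman, {\em A Steinberg algebra approach to
\'etale groupoid $C^{*}$-algebras}, arXiv:2203.00179.

\bibitem{Cuntz} J. Cuntz, {\em Simple $C^{*}$-algebras generated by isometries},
Comm. Math. Phys. 57 (1977), 173--185.

\bibitem{DT} D. Drinen and M. Tomforde, {\em The $C^{*}$-algebras of arbitrary
graphs}, Rocky Mountain J. Math. 35 (2005), 105--135.

\bibitem{Exel1} R. Exel, {\em Amenability for Fell bundles}, J. Reine Angew.
Math. 492 (1997), 41--73.

\bibitem{Exel2} R. Exel, {\em Partial representations and amenable Fell bundles
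over free groups}, Pacific J. Math. 192 (2000), 39--63; arXiv:funct-an/9706001.

\bibitem{KPRR} A. Kumjian, D. Pask, I. Raeburn and J. Renault, {\em Graphs,
groupoids, and Cuntz-Krieger algebras}, J. Funct. Anal. 144 (1997), 505--541.

\bibitem{P} A. L. T. Paterson, {\em Graph inverse semigroups, groupoids and their
$C^{*}$-algebras}, J. Operator Theory 48 (2002), 645--662. Results are cited by
their numbers in arXiv:math/0304355.

\bibitem{Pop} G. Popescu, {\em Poisson transforms on some $C^{*}$-algebras
generated by isometries}, J. Funct. Anal. 161 (1999), 27--61.

\bibitem{rg} J. Renault, {\em A groupoid approach to $C^{*}$-algebras}, Lecture
Notes in Math. 793, Springer, 1980.

\bibitem{Cuntzlike} J. Renault, {\em Cuntz-like algebras}, arXiv:math/9905185.

\bibitem{RW} J. Renault and D. P. Williams, {\em Amenability of groupoids arising
from partial semigroup actions and topological higher rank graphs}, Trans. Amer.
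Math. Soc. 369 (2017), 2255--2283.

\bibitem{Rigby} S. W. Rigby, {\em The groupoid approach to Leavitt path
algebras}, arXiv:1811.02269.

\bibitem{SZ} A. Skalski and J. Zacharias, {\em Poisson transform for higher-rank
graph algebras and its applications}, J. Operator Theory 63 (2010), 425--454.

\bibitem{Szy} W. Szyma\'nski, {\em Simplicity of Cuntz-Krieger algebras of
infinite matrices}, Pacific J. Math. 199 (2001), 249--256.

\bibitem{Yeend} T. Yeend, {\em Groupoid models for the $C^{*}$-algebras of
topological higher-rank graphs}, J. Operator Theory 57 (2007), 95--120.

\end{thebibliography}

\end{document}
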